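\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\Gr}{{\rm Gr}}
\newcommand{\OGr}{{\rm OGr}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Mloc}{{\rm M}^{\rm loc}}
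\newcommand{\Mspl}{{\rm M}^{\rm spl}}
\newcommand{\Mnaive}{{\rm M}^{\rm naive}}
\newcommand{\wti}{\widetilde}

\begin{document}

\title[Unitary splitting models as blow-ups of Grassmannians]
{Semi-stable splitting models for ramified unitary Shimura varieties as blow-ups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zachos and Zhao proved that unitary Shimura varieties of signature $(n-s,s)$, with $n$ even and $\pi$-modular level at an odd ramified prime, have splitting models which are smooth for $s=1$ and semi-stable for $s=2,3$. We give a short proof of their theorem which handles the three signatures together. It identifies the local splitting model with the blow-up of the Grassmannian $\Gr(s,n)$ along the symplectic isotropic Grassmannian in its special fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intro}

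\subsection{}
The aim of this paper is to give a simple proof of a theorem of Zachos and Zhao \cite{ZZ} on the reduction of unitary Shimura varieties at ramified primes. The theorem concerns the splitting models of Pappas--Rapoport \cite{PR2} and Kr\"amer \cite{Kr}, whose moduli problem includes a subbundle of the Hodge filtration. It says that for a $\pi$-modular lattice and signature $(n-s,s)$ with $s\le 3$ these models are smooth or semi-stable. The proof in \cite{ZZ} goes through the matrix equations of two families of affine charts. We describe the whole local splitting model at once. It turns out to be the blow-up of a smooth scheme along a smooth subscheme of its special fiber, and such a blow-up is always semi-stable.

\subsection{}\label{Setting}
We begin with the setting. Let $K$ be an imaginary quadratic field and $(W,\phi)$ a hermitian space over $K$ of dimension $n=2m\ge4$ and signature $(r,s)$, with $1\le s\le r$. Let $(G,X)$ be the Shimura datum of $G={\rm GU}(W,\phi)$ and $E$ its reflex field. Fix an odd prime $p$ ramified in $K$, put $K_1=K\otimes\mathbb{Q}_p$, and choose a uniformizer $\pi$ of $K_1$ with $\pi^2\in\mathbb{Q}_p$. Suppose that $W\otimes\mathbb{Q}_p$ has a basis with $\phi(e_i,e_{n+1-j})=\delta_{ij}$. The stabilizer $P_{\{m\}}\subset G(\mathbb{Q}_p)$ of the $\pi$-modular lattice
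\[
\Lambda_m={\rm span}_{O_{K_1}}\{\pi^{-1}e_1,\dots,\pi^{-1}e_m,e_{m+1},\dots,e_n\}
\]
is a parahoric subgroup; let $\calG$ be its group scheme. We take $\bK=K^pP_{\{m\}}$, with $K^p\subset G(\mathbb{A}_f^p)$ compact open and sufficiently small. Write $v$ for the place of $E$ over $p$ and $\calO=O_{E_v}$.

Rapoport and Zink \cite{RZ} attach to these data a moduli scheme $\calA^{\rm naive}_{\bK}$ over $\calO$ and a naive local model $\Mnaive$. Let $\calA^{\rm flat}_{\bK}$ and $\Mloc$ be the scheme-theoretic closures of their generic fibers. Adding a suitable subbundle of rank $s$ to each moduli problem gives projective morphisms
\[
\tau_1:\calA_{\bK}\to\calA^{\rm naive}_{\bK}\otimes_{\calO}O_{K_1},\qquad
\tau:\calM\to\Mnaive\otimes_{\calO}O_{K_1}
\]
(see \S\ref{Models} and \S\ref{Shimura}). The splitting models of \cite{ZZ} are the scheme-theoretic inverse images
\[
\calA^{\rm spl}_{\bK}=\tau_1^{-1}(\calA^{\rm flat}_{\bK}\otimes_{\calO}O_{K_1}),\qquad
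\Mspl=\tau^{-1}(\Mloc\otimes_{\calO}O_{K_1}).
\]

\subsection{}
The result that we reprove is \cite[Theorem 1.1]{ZZ}.

\begin{Theorem}[Zachos--Zhao]\label{Main}
Let $s\in\{1,2,3\}$. For each $K^p$ as above, $\calA^{\rm spl}_{\bK}$ is a flat $O_{K_1}$-scheme with generic fiber $\Sh_{\bK}(G,X)\otimes_EK_1$. It fits into a local model diagram
\[
\begin{tikzcd}
&\wti{\calA}^{\rm spl}_{\bK}\arrow[dl,"\pi^{\rm reg}_{\bK}"']\arrow[dr,"q^{\rm reg}_{\bK}"]&\\
\calA^{\rm spl}_{\bK}&&\Mspl
\end{tikzcd}
\]
and the following hold.
\begin{itemize}
\item[a)] The morphism $\pi^{\rm reg}_{\bK}$ is a torsor under $\calG$.
\item[b)] The morphism $q^{\rm reg}_{\bK}$ is $\calG$-equivariant and smooth.
\item[c)] If $s=1$, then $\calA^{\rm spl}_{\bK}$ is smooth over $O_{K_1}$.
\item[c')] If $s=2$ or $3$, then $\calA^{\rm spl}_{\bK}$ is semi-stable: it is regular, and its special fiber is a reduced divisor whose irreducible components are smooth and cross normally.
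\end{itemize}
\end{Theorem}

Given the local model diagram of \cite{RZ}, this follows formally from the corresponding properties of $\Mspl$. These come from the next theorem. Here $\calQ(s,n)\subset\Gr(s,n)\otimes\mathbb{F}_p$ is the variety of $s$-planes that are totally isotropic for a symplectic form.

\begin{Theorem}\label{Local}
Let $s\in\{1,2,3\}$. Then $\Mspl$ is isomorphic to the blow-up of $\Gr(s,n)\otimes O_{K_1}$ along $\calQ(s,n)$. Moreover:
\begin{itemize}
\item[a)] If $s=1$, then $\Mspl\cong\mathbb{P}^{n-1}_{O_{K_1}}$.
\item[b)] If $s=2$ or $3$, then $\Mspl$ is flat and regular, and its special fiber is the sum of two smooth, geometrically irreducible divisors which meet transversely.
\end{itemize}
\end{Theorem}

Parts a) and b) give \cite[Theorem 1.4]{ZZ}. To our knowledge the description as a blow-up is new. The same argument yields the moduli description of \cite[Theorem 1.2]{ZZ}, in which $\calM^{\rm spin}\subset\calM$ is cut out by the spin condition of \cite{PR}.

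\begin{Theorem}[Zachos--Zhao]\label{Spin}
If $s\in\{1,2,3\}$, then $\Mspl=\calM^{\rm spin}$.
\end{Theorem}

Here is the idea. A point of $\calM$ amounts to an $s$-plane $P$ in a symplectic space $(U,\omega)$, together with a Lagrangian in the quadratic space $P\oplus P^\vee$ which contains all the vectors $(2\pi x,\omega(x,\cdot))$ for $x\in P$. Only one of the two families of Lagrangians occurs in the generic fiber. For $s\le3$ this family is the space of lines $\ell$ in $\calO_S\oplus\wedge^2P^\vee$, where $S$ is the base, and the containment becomes
\[
(2\pi,\ \omega|_P)\in\ell .
\]
These are the equations of the blow-up of the locus $\pi=0$, $\omega|_P=0$. The argument needs no case division by the parity of $s$, no classification of $\calG$-orbits and no covering by translates of a chart. About $\Mloc$ it uses only the definition. In particular it bypasses the charts of \cite[Theorem 1.3]{ZZ}, and also Smithling's topological flatness theorem, which enters the original proof of Theorem \ref{Spin}.

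Several of the ingredients have a history, which we now recall. Kr\"amer \cite{Kr} studied the special fiber of a splitting model, for a self-dual lattice and $s=1$, by projecting to the added subspace. Zachos \cite{Za} did the same in higher signature; see also Richarz \cite{Ri} and Bijakowski--Hernandez \cite{BH} for the geometry of such special fibers. In the $\pi$-modular case, this projection, the symplectic form and $\calQ(s,n)$ all appear on the special fiber in \cite[\S5.2 and Remark 7.5]{ZZ}. That remark describes the two components, and for $s=2$ it relates one of them to $\OGr(2,4)$. What we add is to perform the projection over $O_{K_1}$ and to solve the remaining condition in spinor coordinates. The coordinates themselves are classical: they express the fact that all half-spinors are pure in dimension at most six (Cartan; see \cite{Ch}). The reading of the spin condition as a parity condition is due to Rapoport--Smithling--Zhang \cite[Remark 9.9]{RSZ}, and the smoothness of $\Mloc$ for $s=1$ to Pappas--Rapoport \cite[\S5.3]{PR}.

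In later work, Bijakowski--Zachos--Zhao \cite{BZZ} stratify the special fiber and prove that the spin splitting model is flat, normal and Cohen--Macaulay in every signature. They note that it is not semi-stable for $s>3$, and refer to \cite{ZZ} for $s\le3$. Yang--Zachos--Zhao \cite{YZZ} obtain potentially semi-stable models by blowing up local models, for PEL data without ramified unitary factors.

The paper is arranged as follows. In \S\ref{Prelim} we put the lattice in hyperbolic form and prove two lemmas on Lagrangians, and in \S\ref{Models} we define the local schemes. The projection to the Grassmannian is the subject of \S\ref{Projection}. Theorems \ref{Local}, \ref{Main} and \ref{Spin} are proved in \S\ref{Splitting}, \S\ref{Shimura} and \S\ref{Moduli} respectively.

\section{Preliminaries}\label{Prelim}

Throughout, a \emph{subbundle} is a submodule which is locally a direct summand. Ranks of maps and dimensions of intersections at a point are computed over its residue field.

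\subsection{Pairings and the Standard Lattice}\label{Pairings}
The local results hold for any ramified quadratic extension $F/F_0$ of complete discretely valued fields with perfect residue field $k$ of characteristic $\ne2$. The introduction is the case $F/F_0=K_1/\mathbb{Q}_p$. Let $\pi$ be a uniformizer of $F$ with $\pi^2\in F_0$. Let $V=F^n$, $n=2m$, carry the hermitian form with $\phi(e_i,e_{n+1-j})=\delta_{ij}$. Write $t$ for multiplication by $\pi$ on $V$, and $h=\frac12{\rm Tr}_{F/F_0}\circ\phi$. The form $h$ is symmetric, and $h(tx,y)=-h(x,ty)$. Put
\[
U={\rm span}_{O_{F_0}}\{\pi^{-1}e_1,\dots,\pi^{-1}e_m,e_{m+1},\dots,e_n\},\qquad
\Lambda=\Lambda_m=U\oplus tU .
\]
On the given basis of $U$, the Gram matrix of $\phi$ is antidiagonal with entries $\pm\pi^{-1}$. Hence $h(U,U)=0$, and
\[
\omega(x,x')=h(tx,x')
\]
is a perfect alternating form on $U$.

Let $S$ be an $O_F$-scheme, and indicate $\otimes_{O_{F_0}}\calO_S$ by a subscript $S$. On $\Lambda_S$ we have the operator $t$ and the scalar $\pi$, with $(t+\pi)(t-\pi)=0$. For either sign,
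\begin{equation}\label{Sums}
\Lambda_S=U_S\oplus(t\pm\pi)U_S ,
\end{equation}
and $t\pm\pi$ is injective on $U_S$. It follows that $\ker(t\mp\pi)=(t\pm\pi)U_S$.

The adjoint of $t-\pi$ is $-(t+\pi)$, so $(t-\pi)U_S$ is totally isotropic. The form $h$ identifies it with $U_S^\vee$, by $(t-\pi)x\mapsto\omega(x,\cdot)$. Since $(t+\pi)x=2\pi x+(t-\pi)x$, we arrive at
\begin{equation}\label{Normal}
\Lambda_S=U_S\oplus U_S^\vee,\qquad (t+\pi)(x,y)=\bigl(2\pi x,\ \omega(x,\cdot)\bigr),
\end{equation}
and $h$ becomes the hyperbolic form $h((x,y),(x',y'))=y(x')+y'(x)$.

\subsection{Lagrangian Subbundles}\label{Lagrangians}
Let $P$ be a vector bundle of rank $d$ on $S$, and give $P\oplus P^\vee$ the hyperbolic form. A \emph{Lagrangian} is a subbundle $L$ with $L=L^\perp$. Let $\OGr(P)$ be the $S$-scheme of Lagrangians of $P\oplus P^\vee$.

A basis of $P$ gives coordinates $x_i$ on $P$ and $y_i$ on $P^\vee$. For $I\subset\{1,\dots,d\}$, let $(x^I,y^I)$ be the coordinates obtained by exchanging $x_i$ and $y_i$ for all $i\in I$. This exchange preserves the form. So the Lagrangians on which $x^I$ is a coordinate system are the graphs $y^I=Bx^I$ of the skew-symmetric matrices $B$. They form an open subscheme $\calU_I\subset\OGr(P)$, which is an affine space over $S$.

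\begin{Lemma}\label{Parity}
The $\calU_I$ cover $\OGr(P)$, and $\dim(L\cap P^\vee)\equiv|I|\pmod2$ at every point of $\calU_I$.
\end{Lemma}

\begin{proof}
We may work over a field. Given $L$, choose $I$ such that $(y_i)_{i\in I}$ is a coordinate system on $L\cap P^\vee$. Suppose that $(x,y)\in L$ has $x^I=0$, that is, $x_i=0$ for $i\notin I$ and $y_i=0$ for $i\in I$. Orthogonality to $L\cap P^\vee$ forces $x=0$. Then $y\in L\cap P^\vee$, and so $y=0$. Thus $L\in\calU_I$.

For the graph of $B$ in any $\calU_I$, the space $L\cap P^\vee$ is the kernel of the skew-symmetric matrix $(B_{ij})_{i,j\in I}$, whose rank is even.
\end{proof}

Thus $\OGr(P)$ is smooth over $S$, and it is the disjoint union of two open subschemes $\OGr^+(P)$ and $\OGr^-(P)$, on which $\dim(L\cap P^\vee)$ is even and odd respectively. Below, $\mathbb{P}(\,\cdot\,)$ denotes the scheme of line subbundles.

\begin{Lemma}\label{Spinor}
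Let $1\le d\le3$. For a line subbundle $\ell\subset\calO_S\oplus\wedge^2P^\vee$ with local generator $(a,\beta)$, put
\[
L_\ell=\{(x,y)\in P\oplus P^\vee\mid ay=\beta(x,\cdot),\ \ y\wedge\beta=0\}.
\]
\begin{itemize}
\item[a)] A section $(a',\beta')$ of $\calO_S\oplus\wedge^2P^\vee$ lies in $\ell$ if and only if $(a'x,\beta'(x,\cdot))\in L_\ell$ for all $x\in P$.
\item[b)] The map $\ell\mapsto L_\ell$ is an isomorphism $\mathbb{P}(\calO_S\oplus\wedge^2P^\vee)\xrightarrow{\sim}\OGr^+(P)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Both claims are local on $S$, so we fix a basis of $P$. For $d\le2$ the equation $y\wedge\beta=0$ is vacuous. For $d=3$ write $\beta(x,x')=\det(b,x,x')$ with $b\in\calO_S^3$. In terms of the cross and dot products, the equations of $L_\ell$ are then
\begin{equation}\label{Cross}
ay=b\times x,\qquad b\cdot y=0 .
\end{equation}

a) The condition on $L_\ell$ says that $a\beta'=a'\beta$ and, if $d=3$, that $b\times b'=0$. This is the vanishing of all $2\times2$ minors of the matrix with rows $(a,\beta)$ and $(a',\beta')$. As the first row is unimodular, it means that $(a',\beta')\in\ell$.

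b) Let $d=3$. On the chart $a=1$, the system (\ref{Cross}) reduces to $y=b\times x$, which is the universal point of $\calU_\emptyset$. On the chart $b_3=1$, the third component of $ay=b\times x$ follows from the other equations, because $b\cdot(ay-b\times x)=a\,(b\cdot y)$. Those other equations read
\[
\begin{bmatrix}x_1\\x_2\\y_3\end{bmatrix}=
\begin{bmatrix}0&a&b_1\\-a&0&b_2\\-b_1&-b_2&0\end{bmatrix}
\begin{bmatrix}y_1\\y_2\\x_3\end{bmatrix},
\]
which is the universal point of $\calU_{\{1,2\}}$. By cyclic symmetry, the charts $b_1=1$ and $b_2=1$ give $\calU_{\{2,3\}}$ and $\calU_{\{1,3\}}$.

For $d=2$ write $\beta=b\det$. The equations are $ay_1=-bx_2$, $ay_2=bx_1$, and the charts $a=1$ and $b=1$ give $\calU_\emptyset$ and $\calU_{\{1,2\}}$. For $d=1$ we get $L_\ell=P$, the only point of $\calU_\emptyset$.

So in each case $\ell\mapsto L_\ell$ is a morphism which takes the standard charts of the projective space isomorphically onto the $\calU_I$ with $|I|$ even. These cover $\OGr^+(P)$ by Lemma \ref{Parity}. By a), $L_\ell$ determines $\ell$ over any base. Hence the morphism is also a monomorphism, and therefore an isomorphism.
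\end{proof}

\section{Local Models and Their Variants}\label{Models}

We take the definitions from \cite[\S1.5]{PR} and \cite[\S3]{ZZ}. Let $O=O_{F_0}$ if $r=s$, and $O=O_F$ otherwise. The \emph{naive local model} $\Mnaive$ is the projective $O$-scheme whose $S$-points are the $t$-stable Lagrangians $\calF_1\subset\Lambda_S$ on which $t$ has characteristic polynomial $(T+\pi)^r(T-\pi)^s$. The \emph{local model} $\Mloc$ is the scheme-theoretic closure of its generic fiber. Since $O_F$ is flat over $O$, the subscheme $\Mloc\otimes_OO_F$ of $\Mnaive\otimes_OO_F$ is defined by the ideal of $\pi$-power torsion.

The \emph{naive splitting model} $\calM$ is the projective $O_F$-scheme whose $S$-points are the pairs $(\calF_0,\calF_1)$ of subbundles of $\Lambda_S$, with $\calF_0$ of rank $s$ and $\calF_1$ Lagrangian, such that
\begin{enumerate}
\item $(t-\pi)\calF_0=0$;
\item $(t+\pi)\calF_1\subset\calF_0$;
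\item $\calF_0\subset\calF_1$.
\end{enumerate}
Here $t$ acts by $\pi$ on $\calF_0$ and by $-\pi$ on $\calF_1/\calF_0$, so forgetting $\calF_0$ defines a morphism $\tau:\calM\to\Mnaive\otimes_OO_F$. It is an isomorphism on generic fibers, where $\calF_0$ has to be the $\pi$-eigenspace of $t$ on $\calF_1$. The \emph{splitting model} is $\Mspl=\tau^{-1}(\Mloc\otimes_OO_F)$. The group scheme $\calG$ of similitudes of $(\Lambda,h)$ commuting with $t$ acts compatibly on all these schemes. It is the parahoric group scheme of $P_{\{m\}}$, and so is smooth with connected fibers \cite[\S\S1.2, 1.5]{PR}.

By (\ref{Normal}), at each point of $\Mnaive\otimes_OO_F$ we have
\begin{equation}\label{Rank}
{\rm rank}(t+\pi\mid\calF_1)=n-\dim(\calF_1\cap U^\vee).
\end{equation}
The parity of this number is locally constant, by Lemma \ref{Parity}. Let ${\rm M}^+$ be the open and closed subscheme of $\Mnaive\otimes_OO_F$ on which it is that of $s$, and put
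\[
\calM^+=\tau^{-1}({\rm M}^+).
\]

\begin{Lemma}\label{Flat}
If $\calM^+$ is flat over $O_F$, then $\Mspl=\calM^+$.
\end{Lemma}

\begin{proof}
On the generic fiber the rank (\ref{Rank}) equals $s$. So the closed subscheme ${\rm M}^+$ contains $\Mloc\otimes_OO_F$, and $\Mspl\subset\calM^+$. The ideal of $\Mspl$ in $\calM^+$ is generated by $\pi$-power torsion sections. These vanish if $\calM^+$ is flat.
\end{proof}

\section{Projection to the Grassmannian}\label{Projection}

Let $\Gr\cong\Gr(s,n)\otimes O_F$ be the Grassmannian of rank $s$ subbundles of $U\otimes O_F$, and let $\calP$ be its tautological bundle.

\begin{Proposition}\label{Reduction}
For any signature, the $S$-points of $\calM$ correspond functorially to the pairs $(P,L)$, where $P\in\Gr(S)$ and $L\subset P\oplus P^\vee$ is a Lagrangian such that
\begin{equation}\label{Contain}
\bigl(2\pi x,\ \omega(x,\cdot)|_P\bigr)\in L\quad\text{for all }x\in P .
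\end{equation}
Such a point lies in $\calM^+$ if and only if $L$ lies in $\OGr^+(P)$.
\end{Proposition}

\begin{proof}
We take conditions (1)--(3) in turn. By (\ref{Sums}), $t+\pi$ maps $U_S$ isomorphically onto the direct summand $\ker(t-\pi)$ of $\Lambda_S$. So (1) says that $\calF_0=(t+\pi)P$ for a unique $P\in\Gr(S)$.

Since $\ker(t+\pi)=U_S^\vee$, condition (2) now says that $\calF_1\subset P\oplus U_S^\vee$. The orthogonal complement of $P\oplus U_S^\vee$ is the annihilator $P^\circ\subset U_S^\vee$ of $P$, and
\[
(P\oplus U_S^\vee)/P^\circ=P\oplus P^\vee
\]
with its hyperbolic form. Hence every Lagrangian $\calF_1$ satisfying (2) contains $P^\circ$, and $\calF_1\mapsto L=\calF_1/P^\circ$ is a bijection from these Lagrangians to the Lagrangians of $P\oplus P^\vee$.

By (\ref{Normal}), condition (3) is then (\ref{Contain}). Finally, $P^\circ$ has rank $n-s$, so the rank (\ref{Rank}) equals $s-\dim(L\cap P^\vee)$. This gives the last assertion.
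\end{proof}

\begin{Corollary}\label{Incidence}
For $s\le3$, the scheme $\calM^+$ is isomorphic to the closed subscheme
\[
\bigl\{(P,\ell)\ \big|\ (2\pi,\omega|_P)\in\ell\bigr\}\ \subset\ \mathbb{P}(\calO_{\Gr}\oplus\wedge^2\calP^\vee).
\]
\end{Corollary}

\begin{proof}
By Lemma \ref{Spinor} b), a point of $\OGr^+(P)$ is $L_\ell$ for a unique $\ell$. By Lemma \ref{Spinor} a), it satisfies (\ref{Contain}) exactly when $(2\pi,\omega|_P)\in\ell$.
\end{proof}

\section{The Splitting Model \texorpdfstring{$\Mspl$}{Mspl}}\label{Splitting}

\subsection{The Isotropic Grassmannian}
Let $\calQ=\calQ(s,n)\subset\Gr$ be the zero scheme of the section $(2\pi,\omega|_{\calP})$. It lies in the special fiber and parametrizes the totally isotropic $s$-planes of $(U\otimes k,\omega)$. It is non-empty because $s\le m$. By Witt's theorem ${\rm Sp}_n(\bar k)$ acts transitively on $\calQ(\bar k)$, so $\calQ$ is geometrically irreducible.

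Put $c=\binom s2$. On an open subset of $\Gr$ over which $\calP$ is trivialized, the components of $\omega|_{\calP}$ define a morphism $z=(z_1,\dots,z_c)$ to $\mathbb{A}^c_{O_F}$.

\begin{Lemma}\label{Smooth}
The morphism $z$ is smooth at the points of $\calQ$.
\end{Lemma}

\begin{proof}
Source and target are smooth over $O_F$, so it suffices to show that $z$ is surjective on relative tangent spaces. At an isotropic plane $P$ over a field $\kappa$, the tangent map is
\[
{\rm Hom}(P,U_\kappa/P)\to\wedge^2P^\vee,\qquad
f\mapsto\bigl[(x,x')\mapsto\omega(fx,x')-\omega(fx',x)\bigr].
\]
As $\omega$ is perfect, it induces a surjection $U_\kappa/P\to P^\vee$. So every bilinear form on $P$ is of the shape $\omega(fx,x')$. Taking the form $\beta/2$ shows that any given $\beta\in\wedge^2P^\vee$ is in the image.
\end{proof}

\subsection{The Cases \texorpdfstring{$s=1,2,3$}{s=1,2,3}}

\begin{proof}[Proof of Theorem \ref{Local}]
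We use Corollary \ref{Incidence} and the projection $\rho:\calM^+\to\Gr$. Outside $\calQ$ the section $(2\pi,\omega|_{\calP})$ vanishes nowhere, so $\ell$ is the line that it spans and $\rho$ is an isomorphism. Near a point of $\calQ$, the morphism $\rho$ is the pull-back, along the smooth morphism $z$, of the $\mathbb{A}^c_{O_F}$-scheme
\[
\bigl\{(z,[a:b])\in\mathbb{A}^c_{O_F}\times\mathbb{P}^c\ \big|\ (2\pi,z)\text{ is a multiple of }(a,b)\bigr\}.
\]
On the chart $a=1$ of this scheme we have $z=2\pi b$. On the chart $b_i=1$ we have $z_j=z_ib_j$ and $2\pi=az_i$. So the charts are
\begin{equation}\label{Charts}
\Spec O_F[b_1,\dots,b_c]\qquad\text{and}\qquad
\Spec O_F[a,z_i,(b_j)_{j\ne i}]/(az_i-2\pi).
\end{equation}
They are flat over $O_F$ and regular. Hence the same holds for $\calM^+$, and $\Mspl=\calM^+$ by Lemma \ref{Flat}. They are also the usual charts of the blow-up of $\mathbb{A}^c_{O_F}$ in the ideal $(2\pi,z_1,\dots,z_c)$. Blowing up commutes with flat base change, so $\rho$ is the blow-up of $\Gr$ along $\calQ$.

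If $s=1$, then $\wedge^2\calP^\vee=0$, and $\rho$ is an isomorphism onto $\Gr=\mathbb{P}^{n-1}_{O_F}$.

If $s=2$ or $3$, let $M_1$ be the closed subscheme where $\ell\subset\wedge^2P^\vee$, and let $M_2=\rho^{-1}(\calQ)$. Outside $M_2$, the special fiber is $M_1\setminus M_2\cong(\Gr\otimes k)\setminus\calQ$. In the first chart of (\ref{Charts}), $M_1$ is empty and $M_2$ is the special fiber. In the second, $M_1$ is $a=0$ and $M_2$ is $z_i=0$. So the special fiber is the divisor $M_1+M_2$, and $M_1$, $M_2$ are smooth and meet transversely. In particular $M_1\setminus M_2$ is dense in $M_1$, while $M_2$ is a $\mathbb{P}^c$-bundle over $\calQ$. Hence both are geometrically irreducible.
\end{proof}

\begin{Remarks}
a) The space $L_\ell\cap P^\vee$ has dimension $2$ where $a=0$, and is zero elsewhere. So $t+\pi$ has rank $s-2$ on $\calF_1$ along $M_1$, and rank $s$ outside $M_1$. The components $M_1$, $M_2$ therefore agree with those of \cite[Remark 7.5]{ZZ}.

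b) The bound $s\le3$ enters only through Lemma \ref{Spinor}. For larger $s$, the dimension $\binom s2$ of $\OGr^+$ is smaller than the dimension $2^{s-1}-1$ of the projective space of half-spinors.

c) The convention $s\le r$ is used only to ensure that $\calQ\ne\emptyset$. For $(r,s)=(1,3)$ the proof gives $\Mspl\cong\Gr$, which is smooth.
\end{Remarks}

\section{Application to Shimura Varieties}\label{Shimura}

We return to the setting of \S\ref{Setting}, with $F/F_0=K_1/\mathbb{Q}_p$. Let $\calA^{\rm naive}_{\bK}$ be the moduli functor of \cite[Definition 6.9]{RZ} for the lattice chain $\{\pi^j\Lambda\}_{j\in\mathbb{Z}}$. It classifies abelian schemes with endomorphisms, polarization and $K^p$-level structure, $(A,\iota,\bar\lambda,\bar\eta)$, subject to the determinant condition. Let $\mathscr{H}$ be the de Rham bundle of $A$, of rank $2n$, and $\mathscr{F}_1\subset\mathscr{H}$ its Hodge filtration. Like \cite{ZZ}, we start from the following standard facts (\cite[Chapters 3 and 6]{RZ}, \cite[\S\S2--3]{P}, \cite[\S1]{PR}).
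\begin{itemize}
\item[(i)] $\calA^{\rm naive}_{\bK}$ is a quasi-projective $\calO$-scheme with generic fiber $\Sh_{\bK}(G,X)\otimes_EE_v$.
\item[(ii)] The isomorphisms $\gamma:\mathscr{H}\xrightarrow{\sim}\Lambda_S$ which carry $\iota(\pi)$ to $t$ and respect the pairings up to a unit form a $\calG$-torsor $\psi_1:\wti{\calA}^{\rm naive}_{\bK}\to\calA^{\rm naive}_{\bK}$.
\item[(iii)] The $\calG$-equivariant morphism $\psi_2:\wti{\calA}^{\rm naive}_{\bK}\to\Mnaive$, $\gamma\mapsto\gamma(\mathscr{F}_1)$, is smooth.
\end{itemize}
The projective morphism $\tau_1:\calA_{\bK}\to\calA^{\rm naive}_{\bK}\otimes_{\calO}O_{K_1}$ classifies the rank $s$ subbundles $\mathscr{F}_0\subset\mathscr{F}_1$ with
\[
(\iota(\pi)-\pi)\mathscr{F}_0=0,\qquad(\iota(\pi)+\pi)\mathscr{F}_1\subset\mathscr{F}_0 .
\]

\begin{proof}[Proof of Theorem \ref{Main}]
For the same reason as $\tau$, the morphism $\tau_1$ is an isomorphism on generic fibers. So $\calA^{\rm spl}_{\bK}$ has the stated generic fiber, by (i).

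Setting $\calF_0=\gamma(\mathscr{F}_0)$ identifies the base change of $\tau_1$ along $\psi_1$ with the base change of $\tau$ along $\psi_2$. Since $\psi_1$ and $\psi_2$ are flat, both $\psi_1^{-1}(\calA^{\rm flat}_{\bK})$ and $\psi_2^{-1}(\Mloc)$ are the scheme-theoretic closure of the generic fiber of $\wti{\calA}^{\rm naive}_{\bK}$. We may therefore put
\[
\wti{\calA}^{\rm spl}_{\bK}:=\wti{\calA}^{\rm naive}_{\bK}\times_{\calA^{\rm naive}_{\bK}}\calA^{\rm spl}_{\bK}
=\wti{\calA}^{\rm naive}_{\bK}\times_{\Mnaive}\Mspl .
\]
Its projections $\pi^{\rm reg}_{\bK}$ and $q^{\rm reg}_{\bK}$ are base changes of $\psi_1$ and $\psi_2$. This proves a) and b).

Regularity, and flatness or smoothness over the base, ascend along the smooth morphism $q^{\rm reg}_{\bK}$ and descend along the smooth surjection $\pi^{\rm reg}_{\bK}$. By Theorem \ref{Local}, $\calA^{\rm spl}_{\bK}$ is thus flat and regular, and it is smooth if $s=1$.

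Let $s=2$ or $3$. As $\calG$ is smooth with connected fibers, it preserves each of the components $M_1$ and $M_2$. Their inverse images in $\wti{\calA}^{\rm spl}_{\bK}$ therefore descend to two divisors on $\calA^{\rm spl}_{\bK}$. These divisors are smooth, meet transversely and add up to the special fiber, because this holds after pull-back along $\pi^{\rm reg}_{\bK}$. This proves c').
\end{proof}

\section{Moduli Description of \texorpdfstring{$\Mspl$}{Mspl}}\label{Moduli}

The equality $\Mspl=\calM^+$ is already a moduli description. By the local model diagram it shows that, for $s\le3$, the scheme $\calA^{\rm spl}_{\bK}$ is the open and closed subscheme of $\calA_{\bK}$ on which
\[
{\rm rank}(\iota(\pi)+\pi\mid\mathscr{F}_1)\equiv s\pmod2 .
\]
It remains to compare this with the spin condition, whose definition we recall from \cite[\S7]{PR} and \cite[\S2]{Sm}.

The space $\wedge^n_F(V\otimes_{F_0}F)$ is the sum of the eigenspaces $W_1$ and $W_{-1}$ of an involution which permutes, up to sign, the exterior monomials in any hyperbolic basis. Over $F$, the line $\wedge^n\calF_1$ lies in $W_1$ for the Lagrangians $\calF_1$ of one family, and in $W_{-1}$ for those of the other. The labels are such that the generic fiber of $\Mnaive$ goes with $W_{(-1)^s}$. Put $W(\Lambda)=\wedge^n(\Lambda\otimes_{O_{F_0}}O_F)$ and $W(\Lambda)_{\pm1}=W(\Lambda)\cap W_{\pm1}$. Then $\calM^{\rm spin}\subset\calM$ is the closed subscheme defined by
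\[
\wedge^n\calF_1\subset{\rm im}\bigl[W(\Lambda)_{(-1)^s}\otimes_{O_F}\calO_S\to W(\Lambda)\otimes_{O_F}\calO_S\bigr].
\]

\begin{proof}[Proof of Theorem \ref{Spin}]
We must check that $\calM^{\rm spin}=\calM^+$ (compare \cite[Remark 9.9]{RSZ}). By (\ref{Normal}), $\Lambda\otimes O_F$ has a hyperbolic basis, so the involution preserves $W(\Lambda)$. As $2$ is a unit, $W(\Lambda)=W(\Lambda)_1\oplus W(\Lambda)_{-1}$. Hence $\mathbb{P}(W(\Lambda)_1)$ and $\mathbb{P}(W(\Lambda)_{-1})$ are disjoint closed subschemes of $\mathbb{P}(W(\Lambda))$.

The Pl\"ucker embedding sends one of the two schemes $\OGr^\pm(U\otimes O_F)$ into the first and the other into the second. Indeed, this holds over $F$, and both schemes are smooth over $O_F$ by Lemma \ref{Parity}. So the spin condition holds, scheme-theoretically, on exactly one of them: the one that contains the generic fiber of $\Mnaive\otimes_OO_F$. By (\ref{Rank}), its inverse image in $\calM$ is $\calM^+$.
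\end{proof}

\end{document}
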